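\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,tabularx}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\title{Achieving $1-1/e+\Theta(1/d)$ in Online Matching with\\ Unit-Capacity Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small
\noindent\textbf{Abstract.} We consider vertex-weighted online matching in which one request arrives per slot and an assigned resource comes back after $d$ slots. Cheng proved a competitive ratio of $1-1/e+2^{-21}/d^2$ against the window LP and conjectured that the best excess over $1-1/e$ has order $1/d$. We prove the conjecture. For an absolute constant $a>0$, a randomized policy earns at least $1-1/e+a/d$ times the LP value on every input. Before holding a rank auction, the policy offers the request directly to at most one sampled resource. The exclusivity of these offers produces the gain, and a submartingale shows that they are compatible with the deletion comparison used for Ranking. When every request has at most $\Delta$ eligible resources, the ratio is also at least $1-1/e+a/\Delta$. This order is optimal, and it improves the known gain of order $1/\Delta^2$ even for unweighted matching without reuse.
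\par\smallskip
\noindent\textbf{Keywords.} Online matching, reusable resources, bounded degree, negative correlation, competitive analysis.
\par\smallskip\hrule}

\section{Introduction}
A scheduler owns a single copy of each of several weighted resources. In every slot it sees the set of resources eligible for the current request and may assign one that is free. It collects that resource's weight and loses the resource for $d$ slots. The input is chosen without seeing the scheduler's coins. Cheng \cite[Theorem~1]{cheng} showed that a policy called delayed restoration earns $1-1/e$ times the fractional optimum, which answered a question of Delong et al.\ \cite{delong}. No larger constant is valid for all durations, so any improvement in this model must depend on $d$. Cheng obtained an excess of $2^{-21}/d^2$, observed that no policy has excess above $O(1/d)$, and conjectured that $1/d$ is the true order \cite[Theorem~3 and Conjecture~1]{cheng}.

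We prove this conjecture with a policy that we call \emph{offer then auction} (Theorem~\ref{thm:main}). It reads the complete menus, including their busy members, as the conjecture allows. The result determines the order of the gain. Its constant is extremely small and is not computed here, so it improves on Cheng's bound numerically only for very large $d$. We make no claim about running time.

\paragraph{Contributions.}
\emph{The first-order gain.} The optimal ratio at integer duration $d$ is $1-1/e+\Theta(1/d)$, against both the window LP and the integer optimum (Corollary~\ref{cor:duration}).

\emph{Bounded menus.} For menus of size at most $\Delta$ the optimal excess has order $1/\min\{d,\Delta\}$. In particular, ordinary vertex-weighted matching with online degree at most $\Delta$ has optimal ratio $1-1/e+\Theta(1/\Delta)$ (Corollary~\ref{cor:ordinary}).

\emph{A comparison for correlated offers.} Lemma~\ref{lem:comparison} extends the deletion comparison to rules in which the competitors' random choices are mutually exclusive. Its error term is explicit and vanishes unless a resource's survival probability is small.

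\paragraph{Where does a gain of order $1/d$ come from?}
Suppose that $n$ untouched resources of weight one compete for a request. The usual analysis compares the winning bid with the best bid after one resource is deleted. The two differ with probability $1/n$, and then by about $1/n$, so the surplus has order $1/n^2$.

Now precede the auction by a single lottery that gives the request to each resource with probability $1/(2n)$. Every resource has then used up a slice of length $1/(2n)$ of its rank interval, whatever the outcome. The lottery winner can be charged the average bid over its slice, while each loser needs only the bid at the bottom of its slice. The surplus is at least $1/(8en)$.

\paragraph{Two obstacles.}
First, exclusive offers are dependent. Learning that $i$ was never offered makes offers to its competitors more likely, and a pathwise deletion argument fails. We show that, at each request, the value of the request that $i$ might have absorbed offsets this bias.

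Second, an offer can bypass a much better bid, and the state of the resources is random. We therefore choose the rule at each request by convex separation, which leaves one distribution over target resources to consider at a time. If neither the plain auction nor an auction with bonuses has enough surplus against that distribution, then the targets' largest possible bids are nearly equal. In that situation an offer gains as it does in the example.

\paragraph{Prior guarantees and benchmarks.}
Table~\ref{tab:prior} lists the known gains over $1-1/e$. At online degree $\Delta$, fractional algorithms for ordinary matching attain $1-(1-1/\Delta)^\Delta$ \cite{bjn}, and this is optimal \cite{acr}. Integral algorithms do strictly worse already at $\Delta=2$ \cite{bch}. Xu \cite[Theorem~6]{xu} shows that the standard gain-sharing analysis of Ranking, with any nondecreasing sharing function, certifies a gain of at most $O(\log\Delta/\Delta^2)$. For graphs with a perfect matching of size $n$, Feige \cite{feige} places the best guaranteed expected matching size between $(1-1/e)n$ and $(1-1/e)n+1-2/e+O(1/n!)$. Other recent work treats resource-specific durations, for unit inventories \cite{bei} and for deterministic algorithms \cite{chowdhury}, with ratios below $1-1/e$.

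\begin{table}[t]
\caption{Proved excess over $1-1/e$ for randomized integral policies with unit inventories.}\label{tab:prior}
\small
\begin{tabularx}{\linewidth}{@{}lXll@{}}
\toprule
Method & Setting & Information & Excess\\
\midrule
Delayed restoration \cite{cheng} & Weighted, duration $d$ & Free menu & $2^{-21}/d^2$\\
Delayed restoration \cite{cheng} & Weighted, menu size $\Delta$ & Free menu & $2^{-21}/\Delta^2$\\
Ranking \cite{xu} & Unweighted, no reuse, menu size $\Delta$ & Free menu & $(1/e-o(1))/\Delta^2$\\
Theorem~\ref{thm:main} & Weighted, duration $d$, menu size $\Delta$ & Complete menu & $a/\min\{d,\Delta\}$\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Ranking and correlated selection.}
The bids and the division of reward come from the analyses of Ranking \cite{kvv} by Aggarwal et al.\ \cite{agkm} and Devanur et al.\ \cite{djk}. Summation over windows follows Delong et al.\ \cite{delong}. From Cheng \cite{cheng} we take the conditioning at a window boundary, the passage from fresh to persistent ranks, and overshoot and early use as sources of surplus. Bidding according to the usage in the last $d$ slots is the idea of inventory balancing \cite{fns}, and Lemma~\ref{lem:credit} is a probabilistic analogue of Chowdhury's lemma on ordered levels \cite[Lemma~6]{chowdhury}. Negative correlation as a source of gain is the theme of online correlated selection \cite{fhtz,gao}. Martingales built from inverse survival probabilities are used in online rounding by Blikstad et al.\ \cite{bsvw}. The new parts are Lemma~\ref{lem:comparison} and the analysis in Section~\ref{sec:gain}.

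\section{Model and guarantee}\label{sec:model}
The finite resource set $I$, the weights $w_i$ and the integer duration $d\ge1$ are known. We discard resources of weight zero. Slot $t$ reveals a \emph{menu} $N_t\subseteq I$, and the policy assigns at most one free member of it. Using $i$ in slot $s$ earns $w_i$ and keeps $i$ busy through slot $s+d-1$. The menus and the finite horizon are fixed in advance and are unknown to the policy. Put
\[
 W_t=\{s\ge1:t-d<s\le t\}.
\]
The window relaxation maximizes $\sum_{i,t}w_ix_{it}$ over nonnegative $x$ supported on $i\in N_t$, subject to
\begin{equation}\label{eq:lp}
 \sum_i x_{it}\le1\quad\text{for every }t,\qquad
 \sum_{t:\,s\in W_t}x_{it}\le1\quad\text{for every }i,s.
\end{equation}
Its value $\LP$ is at least the reward $\OPT$ of the best offline schedule. Write $c=1-1/e$.

\begin{theorem}[The first-order window-LP guarantee]\label{thm:main}
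There is an absolute constant $a>0$ with the following property. For every $I$, $w$ and $d$ there is one randomized online policy that satisfies
\[
 \E[\ALG]\ge\Big(c+\frac ad\Big)\LP
\]
on every finite menu sequence. If a bound $\Delta$ on the menu sizes is known, then $a/d$ can be replaced by $a/\min\{d,\Delta\}$. The policy's decisions through slot $t$ depend only on these known parameters, on $N_1,\ldots,N_t$ and on its coins.
\end{theorem}

The duration enters the gain only through the following reduction.

\begin{lemma}[Trimming the menus]\label{lem:trim}
Keeping only the $2d$ heaviest members of each menu, with ties broken by name, does not change $\LP$.
\end{lemma}
\emph{Proof.}
Choose an optimal $x$ with the least total mass on discarded pairs, and suppose that a discarded pair $(i,t)$ has $x_{it}>0$. The slots $s$ with $|s-t|<d$ carry mass at most $2d-1$ in total. Hence one of the $2d$ retained members $j$ of $N_t$ has mass less than one in these slots. Every window constraint of $j$ that contains $t$ is slack, and $w_j\ge w_i$. Moving a small amount from $x_{it}$ to $x_{jt}$ contradicts the choice of $x$.\hfill$\square$

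From now on all menus have at most $\Delta$ members.

\section{Offer then auction}\label{sec:policy}
Let $V(z)=1-e^{-z}$. For $y,z\in[0,1]$ we have
\[
 cz\le V(z)\le z,\qquad 1/e\le V'(z)=1-V(z)\le1,\qquad V(yz)\ge yV(z).
\]
In each slot $s$ the policy records a \emph{survival factor} $\sigma_{is}\in(0,1]$ for each resource. The \emph{level} of $i$ at slot $t$ is
\[
 u_{it}=\prod_{s\in W_t,\ s<t}\sigma_{is}.
\]
An \emph{action} at slot $t$ is a pair $(q,\gamma)$ of nonnegative vectors indexed by $N_t$, with $\sum_iq_i\le1/2$. It lists offer probabilities and bonuses. The action is drawn from a finitely supported distribution $\pi_t$. This distribution depends on $N_1,\ldots,N_t$, but not on earlier random outcomes. Sections~\ref{sec:account} and~\ref{sec:compare} hold for any such distributions, and Section~\ref{sec:choice} specifies them.

\begin{algorithm}[ht]
\caption{Offer then auction at request $t$}\label{alg:main}
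\begin{algorithmic}[1]
\State Draw $(q,\gamma)$ from $\pi_t$. Draw $O\in N_t\cup\{\varnothing\}$ with $\Pr(O=i)=q_i$.
\If{$O$ is a free resource}
 \State Assign $O$. Set $\sigma_{it}=1-q_i$ for every other free $i\in N_t$.
\Else
 \State Each free $i\in N_t$ draws an independent rank $Z_i\sim\mathrm{Unif}(0,u_{it})$.
 \State Its bid is $w_iV((1-q_i)Z_i)$, and its score is its bid plus $\gamma_i$.
 \State Assign the resource with the highest score, if there is one.
 \State For each loser set $\sigma_{it}=(1-q_i)\eta_i$, where $\eta_i$ is the fraction of ranks in $(0,u_{it})$ that would give $i$ a score below the winning score.
\EndIf
\State Set all remaining factors $\sigma_{it}$ to one.
\end{algorithmic}
\end{algorithm}

Almost surely there are no ties and all factors are positive. Given the other ranks in an auction, $i$ loses with a probability $\eta$ determined by them, and if it loses then $\eta_i=\eta$.

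\subsection{Payments and residuals}\label{sec:account}
An auction winner pays its bid. An offer winner $i$ pays the mean of $w_iV$ over $[(1-q_i)u_{it},u_{it}]$. The rest of the winner's weight is its \emph{credit}. Let $P_t$ be the expected payment in slot $t$. For $i\in N_t$ define the \emph{residual}
\[
 m_{it}=w_i\,\E\left[\ind\{i\text{ is not used in }W_t\}\frac{V(u_{it}\sigma_{it})}{u_{it}\sigma_{it}}\right].
\]

For a target slot $t$ put $r=\max\{0,t-d\}$. For $r<s\le t+1$ let $v_{is}=\prod_{r<s'<s}\sigma_{is'}$. Let $R^r_{is}=1/v_{is}$ if $i$ is unused in the slots strictly between $r$ and $s$, and let $R^r_{is}=0$ otherwise. For $s\in W_t$ we have $v_{is}\ge u_{is}$, with equality at $s=t$. If $X_{it}$ indicates that $i$ is free at $t$, then
\[
 R_{it}:=X_{it}/u_{it}=R^r_{it}.
\]

\begin{lemma}[Credit in a window]\label{lem:credit}
For $i\in N_t$, the expected credit of $i$ in $W_t$ is at least $cw_i-m_{it}$. The expected reward earned from $i$ in $W_t$ is at least $w_i-m_{it}/c$.
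\end{lemma}
\emph{Proof.}
The potential $R^r_{is}V(v_{is})$ starts at $c$ and has mean $m_{it}/w_i$ at $s=t+1$. Treat the offer and the auction as separate stages, and in the auction condition on the other ranks. In a stage involving $i$ there is a number $\sigma$ such that $i$ wins with probability $1-\sigma$. Otherwise its current values $u\le v$ are both multiplied by $\sigma$. The expected fall of the potential is
\[
 \frac{V(v)-V(\sigma v)}v=\int_\sigma^1e^{-vy}\,dy\le\int_\sigma^1e^{-uy}\,dy.
\]
In either stage the last integral is the expected credit divided by $w_i$. Summing over the stages proves the first claim. The second follows from $V(z)/z\ge c$.\hfill$\square$

\begin{lemma}[Product bound]\label{lem:product}
For every set $A\subseteq I$, we have $\E\prod_{j\in A}R_{jt}\le1$. Consequently, for constants $\alpha_j\ge0$,
\begin{equation}\label{eq:product}
 \E\prod_j(1+\alpha_jR_{jt})\le e^{\sum_j\alpha_j},\qquad
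 \E\Big[R_{it}\prod_{j\ne i}(1+\alpha_jR_{jt})\Big]\le e^{\sum_j\alpha_j}.
\end{equation}
\end{lemma}
\emph{Proof.}
We show that $\prod_{j\in A}R^r_{js}$ is a supermartingale. Let $A'$ consist of the free members of $A\cap N_s$. They all survive the offer with probability $1-\sum_{A'}q_j\le\prod_{A'}(1-q_j)$. In an auction they all survive exactly when each scores below the best resource outside $A'$. Given the outside ranks, this has probability $\prod_{A'}\eta_j$. These probabilities are at most the factors by which the product is divided. Expanding the products gives \eqref{eq:product}.\hfill$\square$

\subsection{Comparing a survivor with the actual run}\label{sec:compare}
In slot $s$ let $Q_{-i,s}=\sum_{j\ne i}q_{js}X_{js}$, where $q_{js}$ is the offer probability in the drawn action and is zero off the menu. Define the \emph{compensation} of $i$ and its accumulated value by
\begin{equation}\label{eq:kappa}
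 \kappa_{is}=w_i\,\E\big[q_{is}R_{is}(2Q_{-i,s}-u_{is})^+\big],\qquad
 \varepsilon_{it}=\sum_{s\in W_t,\ s<t}\kappa_{is}.
\end{equation}

\begin{lemma}[The survivor comparison]\label{lem:comparison}
Given the state before slot $t$, draw independent ranks $Z_j\sim\mathrm{Unif}(0,u_{jt})$ for the free resources. Fix $i$ and Borel functions $\psi_j:[0,1]\to[0,w_i]$. Let $f$ be the maximum of $\psi_j(Z_j)$ over the free $j\ne i$, with value zero if there are none. Then
\[
 \E[R_{it}f]\le\E f+\varepsilon_{it}.
\]
\end{lemma}
\emph{Proof.}
Condition on everything through slot $r$ and on the actions drawn in the window.

\emph{Persistent ranks.} While $j$ is unused after $r$, its level has the form $u_{js}=k_{js}\theta_{js}$. Here $\theta_{js}$ is the product of its auction factors $\eta_j$ since $r$. The number $k_{js}$ collects the unexpired factors from slots up to $r$ and the factors $1-q_{js'}$ from later slots in which $j$ is free. These are determined by the conditioning, so $k_{js}$ is a constant.

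Draw independent uniforms $\xi_j\in(0,1)$ and use $k_{js}\xi_j$ as the rank of $j$ in each slot $s\in W_t$. Given the earlier offers, winners and winning scores, the $\xi_j$ of the unused resources are independent and uniform on $(0,\theta_{js})$. This follows by induction, because a winner and its score impose a separate upper bound on each loser's variable. The substitution therefore preserves the joint law of the states and of the ranks at $t$. Condition also on all $\xi_j$ with $j\ne i$.

\emph{A monotone value.} Let $F_s$ be the set of resources other than $i$ that are unused strictly between $r$ and $s$. A resource used in the window stays busy through $t$, and every other resource is free at $t$. Thus $f$ is a nondecreasing function of $F_t$. Let $\Psi_s(F)\in[0,w_i]$ be the expectation of $f$ when the process starts from $F_s=F$ and $i$ is treated as busy from then on.

Fix the offers in this process. Each slot then removes the first member of the current set from a fixed list. The list contains the eligible resources that have returned from any use made by slot $r$, with the offered resource first and the others in order of score. This operation preserves $F\subseteq F'$, since a member of $F$ that is removed from $F'$ is also removed from $F$. Hence $\Psi_s$ is nondecreasing.

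\emph{The drift.} In the actual run, with the filtration of offers and winners, consider
\[
 (1-R^r_{is})\Psi_s(F_s).
\]
It starts at zero and equals $(1-R_{it})f$ at $s=t$. Its drift is zero if $i$ is busy or absent from $N_s$. Otherwise write $v=v_{is}$ and $F=F_s$, and drop the slot index from $q$ and $Q_{-i}$. Put $\Psi^*=\Psi_{s+1}(F)$ and $\Psi^j=\Psi_{s+1}(F\setminus\{j\})$. Let $\Psi^0$ be the value of $\Psi_{s+1}$ after an auction without $i$. Monotonicity gives $\Psi^j,\Psi^0\le\Psi^*$, so
\[
 \Psi_s(F)=\Psi^0+\Theta,\qquad
 \Theta:=\sum_{j\ne i}q_jX_{js}(\Psi^j-\Psi^0)\le Q_{-i}(\Psi^*-\Psi^0).
\]
A win by $i$ leaves $F$ unchanged, and an auction lost by $i$ has the same winner as the auction without $i$. Therefore, conditionally on the past,
\begin{align*}
 \E[\Psi_{s+1}(F_{s+1})]&\ge\Psi^0+\Theta+q_i(\Psi^*-\Psi^0),\\
 \E[R^r_{i,s+1}\Psi_{s+1}(F_{s+1})]
 &\le\frac{\sum_{j\ne i}q_jX_{js}\Psi^j+(1-q_i-Q_{-i})\Psi^0}{v(1-q_i)}
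 =\frac1v\Big(\Psi^0+\frac\Theta{1-q_i}\Big).
\end{align*}
In the second line, the probability of losing the auction cancels the factor $1/\eta_i$. The drift is thus at least
\[
 q_i(\Psi^*-\Psi^0)-\frac{q_i\Theta}{v(1-q_i)}
 \ge q_i(\Psi^*-\Psi^0)\Big(1-\frac{Q_{-i}}{v(1-q_i)}\Big)
 \ge-w_iq_i\Big(\frac{2Q_{-i}}{u_{is}}-1\Big)^+,
\]
using $q_i\le1/2$ and $v\ge u_{is}$. Sum over $s$ and remove the conditioning.\hfill$\square$

\subsection{Choosing the actions}\label{sec:choice}
Once $\pi_1,\ldots,\pi_{t-1}$ are fixed, the law of the state at $t$ and the numbers $\varepsilon_{it}$ are determined. For a single action at $t$, let $P$, $m_i$ and $\kappa$ be the values of $P_t$, $m_{it}$ and $\sum_j\kappa_{jt}$ obtained by playing it. Call the action \emph{admissible} if $\kappa\le P/2$. Its \emph{margin} for $i\in N_t$ is
\[
 M_i=P-\kappa-m_i+\varepsilon_{it}.
\]

\begin{proposition}[A first-order margin at every request]\label{prop:step}
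There is an absolute constant $\delta_0\in(0,1/4]$ with the following property. Suppose $1\le|N_t|\le\Delta$ and put $\delta=\delta_0/\Delta$. Whatever the earlier distributions are, some finitely supported distribution $\pi_t$ on admissible actions satisfies
\begin{equation}\label{eq:step}
 P_t-\sum_j\kappa_{jt}-m_{it}+\varepsilon_{it}\ge\delta\,(P_t-w_i/20)\qquad\text{for all }i\in N_t.
\end{equation}
\end{proposition}

Section~\ref{sec:gain} proves the proposition. The policy fixes one such $\pi_t$ for each menu prefix and does nothing at an empty menu. Complete menus are needed here because they determine the law of the state.

\medskip\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Let $x$ be an LP optimum, and put $\mathcal P=\sum_tP_t$ and $\mathcal M=\sum_{i,t}x_{it}m_{it}$. Admissibility gives $(1-\delta)P_t-\sum_j\kappa_{jt}\ge0$. Multiply \eqref{eq:step} by $x_{it}$ and sum. By \eqref{eq:lp}, each of these request terms and each $\kappa_{is}$ inside an $\varepsilon_{it}$ has total coefficient at most one. The compensations cancel, leaving
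\[
 \mathcal M\le(1-\delta)\mathcal P+\delta\,\LP/20.
\]
The same summation applied to Lemma~\ref{lem:credit} gives
\[
 \E[\ALG]-\mathcal P\ge c\,\LP-\mathcal M,\qquad \E[\ALG]\ge\LP-\mathcal M/c.
\]
Hence $\E[\ALG]\ge c\,\LP+\delta(\mathcal P-\LP/20)$. If $\E[\ALG]\le2\LP/3$, then $\mathcal M\ge c\,\LP/3\ge\LP/5$, and so $\mathcal P\ge3\LP/20$. This gives $\E[\ALG]\ge(c+\delta/10)\LP$. The same bound holds in the other case because $c+\delta/10<2/3$. By Lemma~\ref{lem:trim} we may always take $\Delta\le2d$. Set $a=\delta_0/20$.\hfill$\square$

\section{First-order improvement at one request}\label{sec:gain}
We prove Proposition~\ref{prop:step} by examining three actions in turn: the plain auction, an auction with bonuses, and an auction preceded by offers.

Drop the slot index. Resource indices range over the current menu $N$, and $\F$ denotes the state before the slot. Put $L_i=w_iV(u_i)$. Let $B_i=w_iV(Z_i)$ for free $i$, and let $B_i=0$ for busy $i$. Write $b_A=\max_{j\in A}B_j$, with $b_\varnothing=0$, and abbreviate
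\[
 b=b_N,\qquad b_{-i}=b_{N\setminus\{i\}},\qquad b_{-ij}=b_{N\setminus\{i,j\}},\qquad p=\E b.
\]
Given $\F$, the bids are independent, and
\begin{equation}\label{eq:density}
 \text{a free resource's bid has density in }[R_i/w_i,\ eR_i/w_i]\text{ on }(0,L_i).
\end{equation}
For $i\in A$ the events $\{B_i>b_{A\setminus\{i\}}\}$ are disjoint. The lower density bound therefore gives
\begin{equation}\label{eq:gaps}
 \sum_{i\in A}\frac{R_i}{w_i}\,\E\big[(L_i-b_{A\setminus\{i\}})^+\mid\F\big]\le1.
\end{equation}

For an action $(q,\gamma)$, put $L_i'=w_iV((1-q_i)u_i)$ and $\widehat Q_i=Q_{-i}/(1-q_i)$. Let $\zeta_{-i}$ be the best auction score of a resource other than $i$, or zero if there is none. Separating a successful offer to another resource from an auction gives
\begin{equation}\label{eq:residual}
 m_i=\E\Big[R_i\Big(\widehat Q_iL_i'+(1-\widehat Q_i)\min\{L_i',(\zeta_{-i}-\gamma_i)^+\}\Big)\Big].
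\end{equation}
The plain auction has $q=\gamma=0$. Its payment is $p$, its compensation is zero, and its residual is $m_i^0=\E[R_i\min\{L_i,b_{-i}\}]$. Its margin is $M_i^0=p-m_i^0+\varepsilon_i$. Define the expected overshoot and gap by
\[
 \omega_i=\E[b-b_{-i}],\qquad G_i=\E[R_i(L_i-b_{-i})^+].
\]

\begin{lemma}[Baseline margin]\label{lem:baseline}
For every $i$, we have $G_i^2\le2w_i\omega_i$ and
\[
 M_i^0\ge\omega_i+\E(b-w_i)^++\E\big[R_i(\min\{b,w_i\}-L_i)^+\big].
\]
\end{lemma}
\emph{Proof.}
By \eqref{eq:density}, $2w_i\omega_i\ge\E[R_i((L_i-b_{-i})^+)^2]$. This is at least $G_i^2$ because $\E R_i\le1$. Next let $f=\min\{b_{-i},w_i\}$. Lemma~\ref{lem:comparison} gives
\[
 m_i^0=\E[R_if]-\E[R_i(f-L_i)^+]\le\E f+\varepsilon_i-\E[R_i(f-L_i)^+].
\]
Since $B_i\le L_i<w_i$, we have $b-f=(b-b_{-i})+(b-w_i)^+$ and $(f-L_i)^+=(\min\{b,w_i\}-L_i)^+$.\hfill$\square$

\subsection{A separating distribution}\label{sec:separate}
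Suppose that Proposition~\ref{prop:step} is false, and take a sequence of counterexamples with $\delta_0\to0$. All $o(\cdot)$ terms below refer to this sequence, along which $\Delta$ may vary. Every assertion is made for its sufficiently late members.

In a counterexample, the convex hull of the vectors $(M_i-\delta(P-w_i/20))_{i\in N}$ of admissible actions misses the open positive orthant. A separating hyperplane gives a probability vector $\lambda$ whose inner product with each of them is at most zero. Multiplying all weights and bonuses by one constant, we may assume
\[
 \sum_i\lambda_iw_i=1.
\]
Then every admissible action has $\sum_i\lambda_iM_i\le\delta(P-1/20)$. Write $\lambda(A)=\sum_{i\in A}\lambda_i$ and
\[
 \Sigma=\sum_i\lambda_iM_i^0,\qquad \Gamma=\sum_i\lambda_iG_i,\qquad g=\sum_i\lambda_i^2w_i\le1.
\]

The plain auction gives $0\le\Sigma\le\delta(p-1/20)$, so $p\ge1/20$. Jensen's inequality and Lemma~\ref{lem:baseline} give $\E(b-1)^+\le\Sigma\le\delta p$. Thus $p\le2$ and $\Sigma\le2\delta$. A resource with $w_i\le1/40$ has $M_i^0\ge p-w_i\ge1/40$, so these resources have $\lambda$-mass at most $40\Sigma=o(1)$. Cauchy--Schwarz on the remaining resources gives $g\ge(1-o(1))/(40\Delta)$, and hence $\delta=o(g)$. In particular,
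\begin{equation}\label{eq:contra}
 \Sigma=o(g),\qquad\text{and}\qquad \sum_i\lambda_iM_i\le3\delta=o(g)\quad\text{for every admissible action with }P\le3.
\end{equation}

\begin{lemma}[The separating distribution is spread out]\label{lem:spread}
The quantities $g$, $\Gamma$ and $\max_i\lambda_i$ tend to zero. The resources with $\lambda_iw_i>10^{-5}g$ have $\lambda$-mass at least $1/2$.
\end{lemma}
\emph{Proof.}
Consider $q=0$ and $\gamma_i=\lambda_iw_i/200$. This action has no compensation. Let $J$ be its winner and $\zeta\ge b$ its winning score, with $\zeta=\gamma_J=0$ on rejection. Then $P=\E[\zeta-\gamma_J]\le p$. Equation~\eqref{eq:residual} and Lemma~\ref{lem:comparison} give $m_i\le\E(\zeta-\gamma_i)^++\varepsilon_i$. Since $\gamma_i\le1$ and $\E\min\{b,1\}\ge p-\Sigma\ge1/21$,
\[
 M_i\ge\E\min\{\zeta,\gamma_i\}-\E\gamma_J\ge\gamma_i/21-\E\gamma_J.
\]
A winner $j$ has $B_j\ge b_{-j}-\gamma_j$, so \eqref{eq:density} gives $\Pr(J=j)\le e(G_j+\gamma_j)/w_j$. It follows that
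\[
 200\sum_i\lambda_iM_i\ge g/21-e\Gamma-eg/200.
\]
By \eqref{eq:contra}, $\Gamma\ge g/100$.

On the other hand, Lemma~\ref{lem:baseline} gives $\Gamma\le\sum_i\lambda_i\sqrt{2w_i\omega_i}\le\sqrt{2\Sigma}=o(\sqrt g)$. Hence $g$ and $\Gamma$ tend to zero. So does $\max_i\lambda_i$, because $\lambda_i^2\le40g$ when $w_i>1/40$ and the other resources have mass $o(1)$.

Let $\tau=10^{-5}g$ and $A=\{i:\lambda_iw_i\le\tau\}$, and suppose $\lambda(A)\ge1/2$. For $i\in A$ put $G_i^A=\E[R_i(L_i-b_{A\setminus\{i\}})^+]\ge G_i$. By \eqref{eq:gaps}, $\sum_{i\in A}\lambda_iG_i^A\le\tau$. Lemma~\ref{lem:comparison}, applied to the bids in $A$, gives
\[
 m_i^0\le\E[R_iL_i]\le\E b_A+\varepsilon_i+G_i^A\qquad(i\in A).
\]
Thus $\Sigma\ge\E[b-b_A]/2-\tau$. Also $\sum_{i\notin A}\omega_i\le\E[b-b_A]$. Lemma~\ref{lem:baseline} and Cauchy--Schwarz now give
\[
 \Gamma\le\tau+\sum_{i\notin A}\lambda_i\sqrt{2w_i\omega_i}\le\tau+2\sqrt{g(\Sigma+\tau)}<g/100,
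\]
a contradiction.\hfill$\square$

\subsection{The gain from exclusive offers}\label{sec:offers}
We now construct an action that violates \eqref{eq:contra}. Let
\[
 \phi=10^{-30},\qquad S=\{i:w_i\le20,\ \lambda_iw_i\le20g\},\qquad q_i=\phi\lambda_iw_i\ind\{i\in S\},\qquad\gamma=0.
\]
Markov's inequality and Lemma~\ref{lem:spread} give
\begin{equation}\label{eq:S}
 \lambda(S)\ge0.9,\qquad \sum_i\lambda_iq_i\ge4\cdot10^{-6}\phi g.
\end{equation}
Put $\mu_j=q_jX_j$, $Q=\sum_j\mu_j$, $\ell_j=\lambda_jR_j$ and $D_j=L_j-L_j'$. Let $b'$ and $b'_{-i}$ be the maxima corresponding to $b$ and $b_{-i}$ for the reduced bids $w_jV((1-q_j)Z_j)$. We use the following consequences of the definitions throughout:
\begin{gather*}
 Q\le\sum_jq_j\le\phi,\qquad q_j\le\min\{\lambda_j,g\},\qquad w_jq_j\le g,\qquad \mu_j\le\min\{\ell_j,\ \phi\ell_jL_j/c\},\\
 q_jL_j/e\le D_j\le gu_j,\qquad b-g\le b'\le b,\qquad \max\{b_{-i}-g,(1-g)b_{-i}\}\le b'_{-i}\le b_{-i}.
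\end{gather*}

Choose positive numbers $u_0\to0$ so slowly that $\Sigma/(gu_0)\to0$ and $\max_i\lambda_i/u_0\to0$. Let $H$ be the random set of free resources with $u_i\ge u_0$, and put $\Lambda_A=\sum_{i\in A\cap H}\ell_i$.

\begin{lemma}[Concentration of the surviving weight]\label{lem:conc}
For $A=N$ and for $A=S$, we have $\E(\Lambda_A-\lambda(A))^+=o(1)$.
\end{lemma}
\emph{Proof.}
Fix $\nu>0$. For $0\le y\le1/u_0$, convexity gives $e^{\nu\lambda_iy}\le1+u_0(e^{\nu\lambda_i/u_0}-1)y$. Apply this with $y=R_i\ind\{i\in H\}$. By \eqref{eq:product}, $\E e^{\nu\Lambda_A}\le e^{\nu\lambda(A)+o(1)}$. Since $x^+\le e^{\nu x}/\nu$, the required expectation has upper limit at most $1/\nu$, and $\nu$ is arbitrary.\hfill$\square$

\begin{lemma}[Decomposition of the margin]\label{lem:decomp}
The action satisfies $\sum_i\lambda_iM_i\ge\E[T_0-T_1-T_2-T_3-T_4]-\kappa$, where
\begin{gather*}
 T_0=Q\sum_{i\in H}\ell_iD_i-\frac12\sum_j\mu_jD_j,\qquad
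 T_1=\sum_{i,j}\mu_j\ell_i(L_i-L_j)^+,\\
 T_2=(\Lambda_N-1)\sum_j\mu_j(L_j-b'),\qquad
 T_3=Q\sum_{i\in H}\ell_i\big(b'-\min\{w_i,b'_{-i}\}\big),\\
 T_4=2\sum_{i\notin H}\ell_iQ_{-i}(L_i-b'_{-i})^+.
\end{gather*}
\end{lemma}
\emph{Proof.}
By concavity of $V$, an offer winner $j$ pays at least $L_j-D_j/2$. Hence
\[
 P\ge\E\Big[b'+\sum_j\mu_j(L_j-b'-D_j/2)\Big].
\]
Let $f_i=\min\{w_i,b'_{-i}\}$. For free $i$ we have $\widehat Q_i\le\min\{Q,2Q_{-i}\}$. If $i\in H$, the factor multiplying $R_i$ in \eqref{eq:residual} is therefore at most
\[
 QL_i'+(1-Q)f_i=f_i+\sum_j\mu_j\big[(L_i-L_j)+(L_j-b')+(b'-f_i)-D_i\big].
\]
For the other free resources it is at most $f_i+2Q_{-i}(L_i-b'_{-i})^+$. Lemma~\ref{lem:comparison} gives $\E[R_if_i]\le\E b'+\varepsilon_i$. Substitute these bounds into the margin.\hfill$\square$

The term $T_0$ is the gain in the introductory example. The term $T_1$ measures the cost of offering to a resource whose largest possible bid is below the target's.

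\begin{lemma}[Dispersion of the largest bids]\label{lem:dispersion}
$\E T_1\le2\Sigma+4\sqrt{g\Sigma}=o(g)$.
\end{lemma}
\emph{Proof.}
Condition on $\F$ and let $\tilde g=\sum_i\lambda_i^2w_iR_i$. For $0<y<y'\le\infty$ put $z_i=(\min\{L_i,y'\}-y)^+$ and $Y=\E[(\min\{b,y'\}-y)^+\mid\F]$. We claim that
\begin{equation}\label{eq:disp}
 \sum_i\ell_iz_i\le2Y/y+2\sqrt{\tilde gY}.
\end{equation}
Let $h(x)=\sum_iR_i(z_i-x)^+/w_i$, and let $x_0$ be the least $x\ge0$ with $h(x)\le1$. By \eqref{eq:density}, $\Pr(b>y+x\mid\F)\ge1-e^{-h(x)}\ge\min\{h(x),1\}/2$. Integrating over $0<x<y'-y$ gives
\[
 2Y\ge x_0+\frac12\sum_i\frac{R_i}{w_i}\big((z_i-x_0)^+\big)^2.
\]
If $z_i>0$, then $u_i\ge L_i/w_i>y/w_i$, so $\ell_i\le\lambda_iw_i/y$. These resources have total $\ell$-weight at most $1/y$. Bound each positive $z_i$ by $x_0+(z_i-x_0)^+$ and apply Cauchy--Schwarz to the second parts. This proves \eqref{eq:disp}.

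For each $j$ apply \eqref{eq:disp} with $(y,y')=(L_j,w_j)$ and with $(y,y')=(w_j,\infty)$. Call the two values $Y_j$ and $Y_j'$. The two left sides add to $\sum_i\ell_i(L_i-L_j)^+$, and Lemma~\ref{lem:baseline} gives
\begin{equation}\label{eq:early}
 \E\sum_j(\ell_jY_j+\lambda_jY_j')\le\Sigma.
\end{equation}
Multiply by $\mu_j$, sum over $j$ and take expectations. The linear terms contribute at most $2\Sigma$, since $\mu_j/L_j\le\ell_j$ and $\mu_j/w_j\le\lambda_j$. Each of the two square-root terms contributes at most $2\sqrt{g\Sigma}$, by Cauchy--Schwarz, $\E\tilde g\le g$, $Q\le1$ and $\mu_j\le\min\{\ell_j,\lambda_j\}$.\hfill$\square$

\begin{lemma}[The remaining errors]\label{lem:errors}
$\E[T_2+T_3+T_4]\le o(g)$.
\end{lemma}
\emph{Proof.}
Separating the two signs of $\Lambda_N-1$ gives
\[
 T_2\le(\Lambda_N-1)^+\sum_j\mu_j(L_j-b')^++\sum_j\mu_j(b-L_j)^+.
\]
Given $\F$, the first sum has mean at most $2g$, by \eqref{eq:gaps}, $\mu_j\le gR_j/w_j$ and $b'\ge b-g$. The second sum has mean at most $\Sigma$ by \eqref{eq:early}. Lemma~\ref{lem:conc} now gives $\E T_2\le o(g)$.

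For $T_3$, use
\[
 b'-\min\{w_i,b'_{-i}\}\le(b-b_{-i})+(b-w_i)^++g\ind\{b'>b'_{-i}\}.
\]
At most one indicator is nonzero, and $\ell_i\le\lambda_i/u_0$ on $H$. Hence $\E T_3\le(\Sigma+g\max_i\lambda_i)/u_0=o(g)$.

For $T_4$, let $j\ne i$ be free. Since $b'_{-i}\ge(1-g)b_{-i}$,
\[
 (L_i-b'_{-i})^+\le gL_i+(L_i-b_{-i})^+
 \le gL_i+(L_i-L_j)^++\ind\{B_j\le L_i\}(L_j-b_{-ij})^+.
\]
Given $\F$, the last indicator is independent of $b_{-ij}$ and has mean at most $eR_jL_i/w_j$. Multiply by $\mu_j\le g$ and sum over $j\ne i$. By \eqref{eq:gaps} with $A=N\setminus\{i\}$, the last terms contribute at most $egL_i$. A free resource outside $H$ has $L_i\le w_iu_0$, so
\[
 \E T_4\le2\E T_1+2(1+e)g\,\E\sum_{i\notin H}\ell_iL_i\le2\E T_1+8gu_0=o(g).
\]
This completes the proof.\hfill$\square$

\begin{lemma}[The main term]\label{lem:main-term}
$\E T_0\ge3\cdot10^{-10}\phi^2g$.
\end{lemma}
\emph{Proof.}
Let $\Omega=\sum_{j\in S}\ell_j\min\{L_j,b\}$. Then $Q\ge\phi\Omega$, because $w_ju_j\ge L_j$. We first show that $\Omega$ is close to $\lambda(S)b$. Since $m_j^0\ge p-M_j^0$, we have $\E\Omega\ge\lambda(S)p-\Sigma$. In the other direction,
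\[
 (\Omega-\lambda(S)b)^+\le20(\Lambda_S-\lambda(S))^++20u_0\sum_j\ell_j,
\]
and the right side has mean $o(1)$. Together these bounds give $\E(\lambda(S)b-\Omega)^+=o(1)$.

The resources outside $H$ contribute at most $gu_0$ to $\sum_j\mu_jD_j$. Using $\mu_i\le\phi\ell_iL_i/c$ and $1/(2c)<0.8$,
\[
 T_0\ge\phi\sum_{i\in H}\ell_iD_i(\Omega-0.8L_i)-gu_0.
\]
By \eqref{eq:S}, $\Omega-0.8L_i\ge b/10-(\lambda(S)b-\Omega)^+-(L_i-b)^+$. Also $\ell_iD_i\le g\lambda_iX_i$ and $\sum_i\lambda_i\E[X_i(L_i-b)^+]\le\Gamma=o(1)$. Therefore
\[
 \E T_0\ge\frac{\phi}{10e}\sum_{i\in S}\lambda_iq_i\,\E[\ind\{i\in H\}R_iL_ib]-o(g).
\]
For $i\in S$, Cauchy--Schwarz and $m_i^0\ge1/20-M_i^0$ give
\begin{align*}
 \E[\ind\{i\in H\}R_iL_ib]&\ge\E[R_i\min\{L_i,b\}^2]-400u_0^2\\
 &\ge(m_i^0)^2-400u_0^2\ge\frac1{400}-\frac{M_i^0}{10}-400u_0^2.
\end{align*}
Since $q_i\le g$, the negative terms contribute $o(g)$. By \eqref{eq:S}, $\E T_0\ge10^{-9}\phi^2g/e-o(g)$.\hfill$\square$

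It remains to show that the compensation has higher order in $\phi$. It is incurred when $Q_{-i}$ exceeds half the level of $i$. This requires either a competing bid above $L_i$ or an unusually large weight of resources with very low bids.

\begin{lemma}[The cost of compensation]\label{lem:compensation}
$\kappa\le\Sigma+3\cdot10^4\phi^{5/2}g$.
\end{lemma}
\emph{Proof.}
Fix $i\in S$, let $K=1/(40\phi)$, and define
\[
 U_i(y)=\sum_{j\in S\setminus\{i\}}\lambda_jw_jX_j\ind\{B_j\le y\},\qquad
 \Xi_i=\sup_{y\ge0}\,(U_i(y)-Ky)^+.
\]
Then $2Q_{-i}=2\phi U_i(b)\le2\phi\Xi_i+b/20$, while $u_i\ge L_i/20$. For $b\le w_i$ this gives
\[
 w_i(2Q_{-i}-u_i)^+\le40\phi\,\Xi_i+(\min\{b,w_i\}-L_i)^+.
\]
The inequality also holds for $b>w_i$, since its left side is at most $2\phi w_i\le w_i-L_i$. Multiply by $q_iR_i$ and sum. Definition~\eqref{eq:kappa} and Lemma~\ref{lem:baseline} give
\[
 \kappa\le\Sigma+40\phi^2\max_{i\in S}\E[R_i\Xi_i].
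\]

Put $\tau=20g$, so that each summand of $U_i$ is at most $\tau$. Given $\F$, the $j$th summand is nonzero with probability at most $eR_jy/w_j$. Since $e^x-1\le(e-1)x$ on $[0,1]$ and $e(e-1)<5$, Lemma~\ref{lem:product} yields
\[
 \E[R_iU_i(y)]\le ey,\qquad
 \E[R_ie^{U_i(y)/\tau}]\le\E\Big[R_i\prod_{j\ne i}(1+5\lambda_jR_jy/\tau)\Big]\le e^{5y/\tau}.
\]
On the grid $y_n=n\tau/\sqrt K$, monotonicity gives $\Xi_i\le U_i(y_1)+\sum_{n\ge1}(U_i(y_{n+1})-Ky_n)^+$. Using $x^+\le\tau e^{x/\tau}$ and $K\ge20$,
\[
 \E[R_i\Xi_i]\le\frac{e\tau}{\sqrt K}+\tau\sum_{n\ge1}e^{-n\sqrt K/2}\le\frac{5\tau}{\sqrt K}=100\sqrt{40\phi}\,g.
\]
The claim follows because $4000\sqrt{40}<3\cdot10^4$.\hfill$\square$

\medskip\noindent\emph{Proof of Proposition~\ref{prop:step}.}
The payment of the offer action lies between $(1-\phi)(p-g)$ and $p+20\phi\le3$. Its compensation tends to zero by Lemma~\ref{lem:compensation}, while $p\ge1/20$, so the action is admissible. Lemmas~\ref{lem:decomp}--\ref{lem:compensation} and $\sqrt\phi=10^{-15}$ give
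\[
 \sum_i\lambda_iM_i\ge(3\cdot10^{-10}-3\cdot10^{-11})\phi^2g-o(g).
\]
Since $\phi$ is a fixed constant, this contradicts \eqref{eq:contra}.\hfill$\square$

\section{The optimal order}\label{sec:order}
The matching upper bound is classical \cite{kvv}. Take $n$ resources of weight one, and let the menus be the successive suffixes of a uniformly random permutation. Without reuse both benchmarks equal $n$. Every online policy has expected reward at most $c(n+1)$ \cite[Section~3.3]{cheng}, and the best expected reward is $cn+1-2/e+O(1/n!)$ \cite[Theorem~6]{feige}. For $n=\min\{d,\Delta\}$ no resource returns and no menu exceeds size $\Delta$. Thus the order in Theorem~\ref{thm:main} is optimal for all $d$ and $\Delta$.

As in \cite[Section~5]{cheng}, let $\rho_{\LP}(d)$ and $\rho_{\OPT}(d)$ be the best ratios attainable for all $(I,w)$ by policies that know $(I,w,d)$ and see complete menus. Theorem~\ref{thm:main} and the upper bound prove Conjecture~1 of that paper.

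\begin{corollary}[First-order gain at fixed duration]\label{cor:duration}
For every integer $d\ge1$,
\[
 c+\frac ad\le\rho_{\LP}(d)\le\rho_{\OPT}(d)\le c+\frac cd.
\]
\end{corollary}

\begin{corollary}[Ordinary matching]\label{cor:ordinary}
For vertex-weighted online bipartite matching with online degree at most $\Delta$, the optimal ratio of a randomized integral algorithm is $c+\Theta(1/\Delta)$. With at most $n$ online vertices it is $c+\Theta(1/n)$. In particular, for each $n$ some algorithm matches at least $cn+a$ requests in expectation on every graph with a perfect matching of size $n$.
\end{corollary}
\emph{Proof.}
For the degree bound, run the policy with $W_t=\{1,\ldots,t\}$. On any finite input this is the policy for a duration beyond the horizon, so the gain $a/\Delta$ applies. For at most $n$ requests, take $d=n$ in Theorem~\ref{thm:main}. The permutation instance gives both upper bounds.\hfill$\square$

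\section{Conclusion}
With unit inventories and a common integer duration $d$, the best policy exceeds $1-1/e$ by $\Theta(1/d)$. The clock is used only to reduce each menu to $2d$ resources. The gain is then obtained request by request from mutually exclusive offers, so it also holds for ordinary matching with bounded online degree.

The coefficient of $1/d$ remains unknown. Feige's bound limits it asymptotically to $1-2/e$, and our constant is far smaller. Our policy chooses its actions from the law of its own state, which requires complete menus. Whether the free menus suffice, and whether delayed restoration itself gains order $1/d$, are questions from \cite{cheng} that this paper leaves open.

\end{document}
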